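\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{mainlemma*}{Main Lemma}
\newtheorem*{keylemma*}{Key Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Complete bounded Legendrian curves]{%
  An elementary construction of\\
  complete bounded Legendrian curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D10; Secondary 32H02, 53A15, 53A35.}

\begin{document}
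\begin{abstract}
We give a short, self-contained proof that every domain in $\SL(2,\C)$
contains a complete immersed holomorphic Legendrian disc.
The disc comes from a limit of polynomial curves in $\C^3$, and the only
approximation theorem used is that of Weierstrass on the circle.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{MUY2}, Mart\'\i n, Umehara and Yamada took up the problem of
finding a complete bounded holomorphic immersion
\[
   F\colon\D_1\longrightarrow\C^3
\]
of the unit disc which is {\it Legendrian}, in the sense that
$F^*\Omega_{\C}=0$ for
\begin{equation}\label{eq:contact-c}
   \Omega_{\C}:=dx_3+x_2\,dx_1.
\end{equation}
They observed that such a curve produces bounded, weakly complete examples of
\begin{enumerate}
\item flat fronts in the hyperbolic space $H^3$,
\item flat fronts in the de Sitter space $S^3_1$,
\item improper affine fronts in $\R^3$.
\end{enumerate}
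Their main theorem is formulated in the group $\SL(2,\C)$, where Legendrian
curves are defined in the same way by the form
\begin{equation}\label{eq:contact-sl}
   \Omega_{\SL}:=x_{11}\,dx_{22}-x_{12}\,dx_{21}
\end{equation}
in the matrix entries $x_{ij}$ (see Remark~\ref{rem:convention} for the other
common convention). The purpose of this note is to give a simple proof of it.

\begin{maintheorem*}
 Let $U$ be a non-empty open subset of $\SL(2,\C)$.
 Then there is a holomorphic Legendrian immersion
 $E\colon\D_1\to\SL(2,\C)$ whose image is relatively compact in $U$, and which
 is complete for every Riemannian metric on $\SL(2,\C)$, in particular for the
 canonical Hermitian one.
\end{maintheorem*}

The argument in \cite{MUY2} uses Nadirashvili's labyrinth \cite{Nadi},
Runge's theorem, and estimates for a matrix differential equation by means of
hyperbolic geometry. For several steps it refers to \cite{MUY1}, in which a
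mistake was later found (see \cite{FMUY}), and the existence of $F$ is posed as
a question in \cite[page 314]{MUY3}.
The question was settled by Alarc\'on, Forstneri\v c and L\'opez
\cite[Theorem 1.2 and Corollary 1.3]{AFL}, whose proof is the simplest one we
know in the literature. It combines a Mergelyan theorem, a general position
theorem and a Riemann--Hilbert method, all for Legendrian curves, with the
scheme of \cite{ADFL}, where the boundary is divided into short arcs whose
endpoints are then exposed. Their result is stronger than the one above: it
gives embeddings of all bordered Riemann surfaces, with Jordan boundaries.

Our proof uses none of these results. We repeat the single operation
\[
   X\longmapsto X+z^NV
\]
on polynomial curves in $\C^3$, followed by an explicit correction of size
$O(1/N)$. Here $V$ is a polynomial vector which lies in the contact plane at
$X$ and which, on the unit circle, is orthogonal to $X$ and has length
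comparable to a given number $s$. The maximum of $|X|^2$ then grows by
$O(s^2)$, while every path across a certain round annulus of width $1/N$
has length at least $s/8$ on the new curve. It remains to take
$s=1,\frac12,\frac13,\dots$. Branch points are ignored during the iteration,
and are removed from the limit by adding one linear term.

Several of these ideas are borrowed. Orthogonal displacements with
$\sum s_k=\infty$ and $\sum s_k^2<\infty$ are due to Nadirashvili \cite{Nadi}.
For the use of high frequencies to gain length on annuli, see Jones
\cite{Jones} and Brito \cite{Brito}. The $O(1/N)$ correction is a special
case of the computation in \cite[Lemmas 3.1 and 3.2]{AFL}.
The work closest in method is that of M\o ller \cite{Moller}, who treats
minimal hypersurfaces, and reproves Nadirashvili's theorem in his Section~6,
by an iteration of the same shape: nearly orthogonal polynomial perturbations
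of high frequency, round annuli, and removal of zeros by the identity theorem.
Our contribution is to carry out such an iteration under the contact
condition. That condition leaves, at a general point, only one complex
direction for $V$, and this field of directions has singularities.
The Key Lemma below disposes of them by cancelling the common factor of two
polynomials.

In Section~\ref{sec:mainlemma} we reduce the Main Theorem to the Main Lemma,
and the latter to the Key Lemma, whose proof occupies
Section~\ref{sec:proof}. Section~\ref{sec:appl} recovers the three
applications listed above.

\section{The Main Lemma}\label{sec:mainlemma}
\subsection{Preliminaries}
Let $\D_r:=\{z\in\C\,;\,|z|<r\}$, and for integers $N\geq 3$ put
\[
   \A_N:=\left\{z\in\C\,;\,1-\frac2N\leq|z|\leq1-\frac1N\right\}.
\]
A prime stands for $d/dz$. For $p,q\in\C^3$ we write
\[
   \langle p,q\rangle:=\sum_{j=1}^3p_j\bar q_j,\qquad
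   |p|^2:=\langle p,p\rangle,\qquad
   [p,q]:=p_1q_2-p_2q_1.
\]
The bracket $[\ ,\ ]$ is complex bilinear and skew-symmetric, and does not
involve the third components. For a polynomial map $X\colon\C\to\C^3$, let
$\|X\|$ be the maximum of $|X|$ on $\overline{\D}_1$. By the maximum
principle, it is attained on $\partial\D_1$.

It is convenient to work with a symmetric version of the Legendrian condition.
\begin{definition}
 A holomorphic map $X=(f,g,h)$ into $\C^3$ is {\em horizontal\/} if
 \begin{equation}\label{eq:horizontal}
    h'=[X,X']=fg'-gf'.
 \end{equation}
 It is not required to be an immersion.
\end{definition}

\subsection{The Main Lemma}
The following is one step of the iteration.
\begin{mainlemma*}
 Let $X\colon\C\to\C^3$ be a horizontal polynomial map, and let $s>0$,
 $\varepsilon>0$ and $0<r<1$. Then for every sufficiently large integer $N$
 there is a horizontal polynomial map $Y\colon\C\to\C^3$ such that
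 \begin{enumerate}
  \item[\rm(i)] $Y(0)=X(0)$ and $Y'(0)=X'(0)$,
  \item[\rm(ii)] $|Y'|\geq sN/8$ on $\A_N$,
  \item[\rm(iii)] $\|Y\|^2\leq\|X\|^2+5s^2$,
  \item[\rm(iv)] $|Y'-X'|<\varepsilon$ on $\overline{\D}_r$.
 \end{enumerate}
\end{mainlemma*}

Granting this for the moment, we construct the curve in $\C^3$.
\begin{proposition}\label{prop:c3}
 There is a bounded holomorphic map $F=(F_1,F_2,F_3)\colon\D_1\to\C^3$ with
 $F^*\Omega_{\C}=0$ such that $(F_1,F_2)$, and hence also $F$, is a complete
 immersion.
\end{proposition}
\begin{proof}
 Start with the horizontal map $X_0:=(0,z,0)$ and $N_0:=2$. For
 $k=1,2,\dots$, let $X_k$ be the map which the Main Lemma gives for
 \[
    X=X_{k-1},\qquad s=\frac1k,\qquad \varepsilon=2^{-k},\qquad
    r=1-\frac1{N_{k-1}}
 \]
 and some $N=N_k>2N_{k-1}$. The annuli $\A_{N_k}$ are pairwise disjoint and
 tend to $\partial\D_1$, and $\sum 1/N_k<\infty$.
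 By (i) and (iv), $X_k$ converges locally uniformly on $\D_1$ to a horizontal
 map $X=(f,g,h)$ with $X(0)=0$ and $X'(0)=(0,1,0)$. By (iii),
 \[
    |X|^2\leq 1+5\sum_{k=1}^\infty\frac1{k^2}<11 .
 \]
 Therefore \eqref{eq:horizontal} and the Cauchy--Schwarz inequality give
 $|X'|\leq4\,|(f',g')|$. On $\A_{N_k}$ we have $|X_k'|\geq N_k/(8k)$ by (ii),
 and $|X'-X_k'|\leq\sum_{j>k}2^{-j}\leq1$ by (iv). Thus
 \begin{equation}\label{eq:lower}
    |(f',g')|\geq\frac{N_k}{32k}-\frac14\qquad(\text{on }\A_{N_k},\ k\geq1).
 \end{equation}

 Since $g'(0)=1$, the function $g'$ has at most countably many zeros. So we
 can pick $t\in\C$ with $|t|<1/2$ such that $f'+t\neq0$ at all of them. Define
 \begin{equation}\label{eq:F}
    F:=\left(f+tz,\ g,\ \frac{h-fg}{2}-t\int_0^z g(\zeta)\,d\zeta\right).
 \end{equation}
 This map is bounded, and $F_3'=-g(f'+t)=-F_2F_1'$ by \eqref{eq:horizontal},
 that is, $F^*\Omega_{\C}=0$. By the choice of $t$, the map $(F_1,F_2)$ is an
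 immersion, and by \eqref{eq:lower},
 \[
    |(F_1',F_2')|\geq\frac{N_k}{32k}-1\qquad(\text{on }\A_{N_k}).
 \]
 Let $\gamma$ be a divergent path in $\D_1$. For every $k$ from some $k_0$ on,
 $\gamma$ has a subarc in $\A_{N_k}$ joining the two boundary circles. This
 subarc has Euclidean length at least $1/N_k$. Hence
 \[
    \int_\gamma|(F_1',F_2')|\,|dz|
      \geq\sum_{k\geq k_0}\left(\frac1{32k}-\frac1{N_k}\right)=\infty,
 \]
 which proves completeness.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
 We pass to $\SL(2,\C)$ by the map introduced in \cite{MUY2},
 \[
    \Phi(x_1,x_2,x_3):=
    \begin{pmatrix}
      e^{-x_3} & x_1e^{-x_3}\\
      x_2e^{x_3} & (1+x_1x_2)e^{x_3}
    \end{pmatrix}\in\SL(2,\C).
 \]
 It is an immersion, because $x_1=x_{12}/x_{11}$, $x_2=x_{11}x_{21}$ and
 $e^{-x_3}=x_{11}$. Moreover $\Phi(0)=\id$ and
 \[
    \Phi^*\Omega_{\SL}
    =d(x_1x_2)+(1+x_1x_2)\,dx_3-x_1(dx_2+x_2\,dx_3)=\Omega_{\C}.
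 \]
 The form $\Omega_{\SL}$ is the $(2,2)$-entry of $dA\,A^{-1}$, where
 $A=(x_{ij})$, so it is invariant under right translations.
 Fix $A_0\in U$. For $\lambda>0$, the immersion
 \[
    \Psi(x_1,x_2,x_3):=\Phi(\lambda x_1,\lambda x_2,\lambda^2x_3)\,A_0
 \]
 therefore satisfies $\Psi^*\Omega_{\SL}=\lambda^2\Omega_{\C}$.
 Take $F$ from Proposition~\ref{prop:c3}, a closed ball $K\subset\C^3$
 containing $F(\D_1)$, and $\lambda$ so small that $\Psi(K)\subset U$. Then
 $E:=\Psi\circ F$ is a holomorphic Legendrian immersion with image in the
 compact set $\Psi(K)$. On $K$, the pull-back by $\Psi$ of any Riemannian
 metric is bounded below by a positive multiple of the Euclidean metric.
 Since $F$ is complete, so is $E$.
\end{proof}

\begin{remark}\label{rem:convention}
 A curve $\LL$ in $\SL(2,\C)$ is often called Legendrian when
 $\LL^{-1}d\LL$ is anti-diagonal, as in \cite[Proposition 2.1]{MUY2}.
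 This corresponds to the form $x_{11}\,dx_{22}-x_{21}\,dx_{12}$, which is
 carried to \eqref{eq:contact-sl} by transposition. As $U$ and the metric are
 arbitrary, the Main Theorem holds in this convention too.
\end{remark}

\subsection{Key Lemma}
The next lemma, proved in Section~\ref{sec:proof}, supplies the direction in
which we perturb.
\begin{keylemma*}
 For every polynomial map $X\colon\C\to\C^3$ and every $s>0$, there is a
 polynomial map $V=(v_1,v_2,v_3)\colon\C\to\C^3$ such that
 \begin{enumerate}
  \item[\rm(C-1)] $v_3=[X,V]$ on $\C$,
  \item[\rm(C-2)] $\langle V,X\rangle=0$ on $\partial\D_1$,
  \item[\rm(C-3)] $s<|V|<2s$ on $\partial\D_1$.
 \end{enumerate}
\end{keylemma*}

\begin{proof}[Proof of the Main Lemma]
 Write $X=(f,g,h)$, take $V$ from the Key Lemma, and put $Z:=X+z^NV$ for
 $N\geq3$. Using $[V,V]=0$ in the first line, and \eqref{eq:horizontal} and
 (C-1) in the second, we get
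 \begin{align*}
   [Z,Z']&=[X,X']+Nz^{N-1}[X,V]+z^N\bigl([X,V']+[V,X']\bigr)+z^{2N}[V,V'],\\
   (h+z^Nv_3)'&=[X,X']+Nz^{N-1}[X,V]+z^N\bigl([X,V']+[X',V]\bigr).
 \end{align*}
 The terms with the factor $N$ agree, and the difference of the two lines is
 \[
    e_N:=2z^N[V,X']+z^{2N}[V,V'].
 \]
 Since the bracket does not involve third components, the polynomial map
 \[
    Y:=X+z^NV+\left(0,\,0,\,\int_0^ze_N(\zeta)\,d\zeta\right)
 \]
 is horizontal. There is a constant $c$, independent of $N$, such that
 $|e_N|+|z^NV'|\leq c|z|^N$ on $\overline{\D}_1$. Hence
 \begin{equation}\label{eq:derivative}
    |Y'-X'-Nz^{N-1}V|\leq c|z|^N\qquad(\text{on }\overline{\D}_1),
 \end{equation}
 and integration of $e_N$ along radii gives $\|Y-Z\|\leq c/N$.

 Clearly $Y(0)=X(0)$, and \eqref{eq:derivative} gives the rest of (i).
 It also gives (iv) for large $N$, because $Nr^{N-1}\to0$.
 By (C-3) and continuity, $|V|>s$ on $\A_N$ for large $N$, and then
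 \eqref{eq:derivative} yields
 \[
    |Y'|\geq sN\left(1-\frac2N\right)^{N-1}-\|X'\|-c\qquad(\text{on }\A_N).
 \]
 As $(1-2/N)^{N-1}\to e^{-2}>1/8$, we obtain (ii) for large $N$.
 Finally, (C-2) shows that $|Z|^2=|X|^2+|V|^2$ on $\partial\D_1$. So by (C-3),
 \[
    \|Y\|\leq\sqrt{\|X\|^2+4s^2}+\frac cN,
 \]
 and (iii) holds for large $N$.
\end{proof}

\section{Proof of the Key Lemma}\label{sec:proof}
Write $X=(f,g,h)$. For any polynomials $a$ and $b$, the map
\[
   W:=(a,\ b,\ fb-ga)
\]
satisfies (C-1), and
\[
   \langle W,X\rangle=(\bar f-g\bar h)\,a+(\bar g+f\bar h)\,b .
\]
On $\partial\D_1$ we have $\bar z=1/z$. So if the integer $n\geq0$ bounds the
degrees of $f$, $g$ and $h$, there are polynomials $P$ and $Q$ in $z$ with
\[
   P=z^n(\bar f-g\bar h),\qquad Q=z^n(\bar g+f\bar h)
   \qquad(\text{on }\partial\D_1).
\]
Choose
\[
   (a,b):=\frac{(Q,-P)}{\gcd(P,Q)},
\]
or $(a,b):=(1,0)$ if $P$ and $Q$ both vanish identically.
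Then $Pa+Qb=0$, so $W$ satisfies (C-2). Moreover $a$ and $b$ are coprime, so
$W$ has no zeros.

It remains to adjust the length. By the theorem of Weierstrass, every
continuous function on $\partial\D_1$ is a uniform limit of Laurent
polynomials. Let $T=\sum_{j=-m}^mc_jz^j$ be one so close to $3s/(2|W|)$ that
$s<|T|\,|W|<2s$ on $\partial\D_1$. Then $V:=z^mTW$ is a polynomial map
satisfying (C-3). It also satisfies (C-1) and (C-2), since these conditions
are preserved under multiplication by a scalar function.
\qed

\begin{remark}
 On $\partial\D_1$ one has $|P|^2+|Q|^2=(|f|^2+|g|^2)(1+|h|^2)$. Thus (C-1)
 and (C-2) determine the direction of $V$ except where $X(\partial\D_1)$ meets
 the $x_3$-axis. Division by $\gcd(P,Q)$ continues the direction through such
 points, so the curve never has to be put in general position.
\end{remark}

\section{Applications}\label{sec:appl}
The proof of the Main Theorem is now finished. We close by recovering
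\cite[Theorems 4.1--4.3]{MUY2} from our curve. The deduction is the one given
there, and we refer to that paper for the terminology.

\begin{theorem}
 There exist flat fronts $\D_1\to H^3$ and $\D_1\to S^3_1$, and an improper
 affine front $\D_1\to\R^3$, each of which is bounded, weakly complete, and
 regular on an open dense subset of $\D_1$.
\end{theorem}
\begin{proof}
 The map $F$ in \eqref{eq:F} satisfies $F(0)=0$ and $F'(0)=(t,1,0)$, where
 $|t|<1/2$. Let $\LL$ be the transpose of $\Phi\circ F$. It is a complete
 bounded immersion, and
 \[
    \LL^{-1}d\LL=\begin{pmatrix}0&\theta\\ \omega&0\end{pmatrix},
    \qquad\text{with }\theta=dz,\ \omega=t\,dz\text{ at }z=0 .
 \]
 For a holomorphic immersion with $\LL^{-1}d\LL$ of this form, $\LL\LL^*$ and
 $\LL\operatorname{diag}(1,-1)\LL^*$ are flat fronts in $H^3$ and $S^3_1$,
 singular exactly where $|\theta|=|\omega|$, and their weak completeness means
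 the completeness of $\LL$ (see \cite{KUY} and \cite[Section 4]{MUY2}).

 Next, since $(F_1,F_2)$ is a holomorphic immersion and $dF_3=-F_2\,dF_1$,
 the formula of Mart\'\i nez \cite{Martinez} shows that the bounded map
 \[
    \left(F_1+\overline{F_2},\
      \frac12\bigl(|F_1|^2-|F_2|^2\bigr)+\Re(F_1F_2+2F_3)\right)
      \colon\D_1\longrightarrow\C\times\R=\R^3
 \]
 is an improper affine front, singular exactly where $|F_1'|=|F_2'|$. Its weak
 completeness means the completeness of $|dF_1|^2+|dF_2|^2$, which holds by
 Proposition~\ref{prop:c3}.

 In all three cases, the singular set is the zero set of a real analytic
 function which does not vanish at the origin. Hence it is closed and nowhere
 dense.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADFL}
 A. Alarc\'on, B. Drinovec Drnov\v sek, F. Forstneri\v c and F. J. L\'opez,
 {\it Every bordered Riemann surface is a complete conformal minimal surface
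 bounded by Jordan curves},
 Proc. Lond. Math. Soc. (3) {\bf 111} (2015), 851--886.
\bibitem{AFL}
 A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez,
 {\it Holomorphic Legendrian curves},
 Compos. Math. {\bf 153} (2017), 1945--1986; arXiv:1607.00634.
\bibitem{Brito}
 F. F. de Brito,
 {\it Power series with Hadamard gaps and hyperbolic complete minimal surfaces},
 Duke Math. J. {\bf 68} (1992), 297--300.
\bibitem{FMUY}
 L. Ferrer, F. Mart\'\i n, M. Umehara and K. Yamada,
 {\it A construction of a complete bounded null curve in $\C^3$},
 Kodai Math. J. {\bf 37} (2014), 59--96; arXiv:math/0603530.
\bibitem{Jones}
 P. W. Jones,
 {\it A complete bounded complex submanifold of $\C^3$},
 Proc. Amer. Math. Soc. {\bf 76} (1979), 305--306.
\bibitem{KUY}
 M. Kokubu, M. Umehara and K. Yamada,
 {\it Flat fronts in hyperbolic $3$-space},
 Pacific J. Math. {\bf 216} (2004), 149--175.
\bibitem{MUY1}
 F. Mart\'\i n, M. Umehara and K. Yamada,
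 {\it Complete bounded null curves immersed in $\C^3$ and $\SL(2,\C)$},
 Calc. Var. Partial Differential Equations {\bf 36} (2009), 119--139.
\bibitem{MUY2}
 F. Mart\'\i n, M. Umehara and K. Yamada,
 {\it Calabi-Yau problem for Legendrian curves in $\C^3$ and applications},
 preprint (2011), arXiv:1107.0106.
\bibitem{MUY3}
 F. Mart\'\i n, M. Umehara and K. Yamada,
 {\it Flat surfaces in hyperbolic $3$-space whose hyperbolic Gauss maps are
 bounded},
 Rev. Mat. Iberoam. {\bf 30} (2014), 309--316.
\bibitem{Martinez}
 A. Mart\'\i nez,
 {\it Improper affine maps},
 Math. Z. {\bf 249} (2005), 755--766.
\bibitem{Moller}
 N. M. M\o ller,
 {\it Calabi's conjectures for hypersurfaces},
 preprint, arXiv:2612.41446.
\bibitem{Nadi}
 N. Nadirashvili,
 {\it Hadamard's and Calabi-Yau's conjectures on negatively curved and minimal
 surfaces},
 Invent. Math. {\bf 126} (1996), 457--465.
\end{thebibliography}
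\end{document}
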